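# Optimal transport from Lebesgue measure to point processes at infinite mean cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huesmann and Sturm proved that Lebesgue measure and a stationary point process have a unique optimal coupling if the mean transportation cost is finite. We show that the cost only needs to be finite after subtracting stationary potentials. This holds for every cost and every point process of intensity below one. It also holds for the unit Poisson process in dimension $d\ge3$ and every convex cost, however fast it grows. For strictly concave sublinear costs, locally optimal couplings always exist, and on the line they are always unique. For the cost $|x-y|^p$, $p<1$, in dimension $d\ge2$, we determine the condition for uniqueness up to a logarithmic factor.

## 1. Introduction and statement of main results

**(a)** Let $\mu$ be a stationary point process on $\mathbb R^d$ with support $\Xi$, and let $c(x,y)=\vartheta(|x-y|)$. The *scale* $\vartheta$ is continuous, strictly increasing and unbounded, with $\vartheta(0)=0$. The main theorem of [9] assumes that the asymptotic mean transportation cost $\mathfrak c_\infty$ is finite. It states that exactly one equivariant coupling of Lebesgue measure $\mathfrak L$ and $\mu$ minimizes the cost per unit volume. This coupling is induced by a *factor allocation*, that is, an equivariant map $T$ determined by $\mu$.

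The hypothesis is a real restriction. For the Poisson process it fails in every dimension and at every intensity once $r^{-d}\log\vartheta(r)\to\infty$ [9, Theorem 1.3]. Our aim is to remove it.

Let $\beta=\lim_n n^{-d}\mu([0,n)^d)$ be the sample intensity. We assume that either $\beta=1$ a.s. or $\beta<1$ a.s.; ergodicity is not needed. If $\beta<1$, "coupling" means semicoupling: unused Lebesgue mass is sent to a cemetery $\eth$, with $c(x,\eth)=0$. We also assume:

(N) For $y\ne y'$, the level sets of $c(\cdot,y)-c(\cdot,y')$ are Lebesgue null.

This is automatic for $d\ge2$. For $d=1$ it holds if $\vartheta$ is strictly convex or strictly concave. It is also used in [9, Lemma 6.1].

**(b)** If $\mathfrak c_\infty=\infty$, all couplings have the same mean cost, so optimality has to be redefined. In a finite transport problem, adding $\varphi(x)-\psi(y)$ to the cost does not change the minimizers. We use this freedom.

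A pair $P=(\varphi,\psi)$ of equivariant real random functions, on $\mathbb R^d$ and on $\Xi$, is *admissible* if
$$c_P(x,y):=c(x,y)+\varphi(x)-\psi(y)\ge0\qquad\text{for all }x\in\mathbb R^d,\ y\in\Xi .$$
If $\beta<1$ we require this also for $y=\eth$, with $\psi(\eth)=0$. No integrability is assumed. With $U=[0,1)^d$, put
$$\langle F,q\rangle=\mathbb E\int_{\{x\in U\}}F(x,y)\,dq(x,y).$$

The problem is *renormalizable* if $\langle c_P,q\rangle<\infty$ for some admissible $P$ and some equivariant coupling $q$. An equivariant coupling is *optimal* if, for some admissible $P$, it minimizes $\langle c_P,\cdot\rangle$ among equivariant couplings and the minimum is finite. As in [9], a coupling is *locally optimal* if its support is $c$-cyclically monotone.

**Theorem 1.1.** *If the problem is renormalizable, there is a unique optimal coupling $q^*$. It is locally optimal and induced by a factor allocation. It minimizes $\langle c_P,\cdot\rangle$ for all admissible $P$ simultaneously, and $\inf_P\langle c_P,q^*\rangle=0$.*

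The pair $P=(0,0)$ is admissible. So if $\mathfrak c_\infty<\infty$, the theorem applies and $q^*$ is the coupling of [9]. Remark 3.3 expresses the optimality of $q^*$ in terms of $c$ alone.

**(c)** The new hypothesis is much weaker than the old one.

**Theorem 1.2.** *The problem is renormalizable in each of the following cases.*

*(i) $\beta<1$, with $\mu$ and $\vartheta$ arbitrary. Moreover, let $T_n$ be the optimal transport map to the restriction of $\mu$ to $A_n$, where $(A_n)$ is any increasing sequence of bounded open sets with union $\mathbb R^d$. Then a.s., for a.e. $x$, $T_n(x)$ equals the optimal allocation $T(x)$ for all large $n$.*

*(ii) $\mu$ is a Poisson process of unit intensity, $d\ge3$, and for some $K$*
$$\vartheta(Kr)\ge2\vartheta(r)\quad\text{for all large }r.\tag{1.1}$$

Condition (1.1) is a lower bound on growth only, and every convex scale satisfies it. Part (i) also strengthens the convergence in measure of [9, Theorem 1.2] when $\beta<1$.

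**(d)** For concave scales one can work with local optimality alone. Put
$$\delta(r)=r^{-d}\,\mathbb E\big|\mu([0,r)^d)-r^d\big|.$$

**Theorem 1.3.** *Let $\beta=1$, and let $\vartheta$ be strictly concave with $\vartheta(r)/r\to0$.*

*(i) An equivariant locally optimal coupling exists, possibly using extra randomness.*

*(ii) If $d=1$, then a.s. there is exactly one locally optimal coupling of $\mathfrak L$ and the realization of $\mu$. No equivariance is assumed here.*

*(iii) If $\vartheta(r)=r^p$ with $0<p<1$, and $\delta(r)=o(r^{-p})$, there is exactly one equivariant locally optimal coupling. It is induced by a factor allocation.*

*(iv) For $d\ge2$ and $\vartheta(r)=r^p$ with $0<p<1$, there is a simple stationary point process with $\beta=1$ and $\delta(r)=O(r^{-p}\log^2r)$ that has two different equivariant locally optimal couplings.*

Every equivariant allocation satisfies $\delta(r)\le C\,\mathbb E\min(|T(0)|/r,1)$. Hence, for $\vartheta(r)=r^p$, finite cost forces $\sum_j2^{jp}\delta(2^j)<\infty$. Part (iii) only needs the terms of this series to tend to zero. The process in (iv) has finite cost for every exponent $p'<p$.

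**(e)** Some hypothesis is needed at unit intensity. For planar Poisson processes and $\vartheta(r)=r^p$, $p>1$, there is no stationary locally optimal matching [11]; allocations are discussed in [11, Remark 1.3].

Three questions remain open here:

- whether (1.1) can be dropped from Theorem 1.2(ii);
- what happens in the logarithmic gap between parts (iii) and (iv) of Theorem 1.3;
- whether the coupling in Theorem 1.3(i) can always be chosen as a factor.

**(f)** The extension of [9] to pairs of random measures in [8] assumes finite cost. In [12] the scale is adapted to the measures so that the cost becomes finite. The closest work at infinite cost is by Holroyd, Janson and Wästlund [7]. They prove the analogue of Theorem 1.3(ii) for matchings of two Poisson processes and power costs; see also [1]. Our proof of Theorem 1.3(i) is an adaptation of their quasistability argument.

We borrow several other ideas. The truncation of non-integrable potentials and the relaxation by partial plans come from Kantorovich duality for finite measures [2, 3]. Boundary reservoirs come from [4], and are applied to random measures in [10]. The monotonicity in Section 5.1 is that of ascending auctions. Lemma 5.2 is a relative of the contour estimate for the random field Ising model [5]. The non-interlacing of concave transport on the line is classical [13].

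### 1.1. Outline

Section 2 collects tools. Sections 3 and 4 prove the uniqueness and existence parts of Theorem 1.1. Section 5 proves Theorem 1.2; its main step shows that, for a cost flattened near the diagonal, the Poisson potentials vanish on a set of positive density. Section 6 proves Theorem 1.3(i)–(iii), and Section 7 constructs the example for (iv).

## 2. Set-up and basic concepts

### 2.1. Equivariance

Random objects live on a standard probability space with a measure-preserving $\mathbb R^d$-flow, as in [9, Section 2.2]. The invariant $\sigma$-field is $\mathcal I$. The space may be enlarged, and minimality and uniqueness refer to couplings on all enlargements. Countably many spaces carrying $\mu$ can be joined by making them conditionally independent given $\mu$. Minimizers of finite problems are selected measurably. We write $|A|=\mathfrak L(A)$.

By the mass transport principle [6], for bounded equivariant $a,b$ with $b(\eth)=0$ and every equivariant coupling $q$,
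$$\langle b(y)-a(x),q\rangle=\mathbb E\int_Ub\,d\mu-\mathbb E\,a(0).\tag{2.1}$$
The right side does not depend on $q$.

The ergodic theorem gives $\delta(r)\to0$ if $\beta=1$. Applied to dilates of boxes, it also shows for an equivariant set $G$ that
$$\mathbb P(0\in G\mid\mathcal I)>0\ \text{ a.s.}\quad\Longrightarrow\quad\operatorname{dist}(z,G)=o(|z|)\ \text{ a.s. as }|z|\to\infty.\tag{2.2}$$

### 2.2. Monotone sets

For $d\ge2$, the image of $\mathfrak L$ under $x\mapsto(|x-y|,|x-y'|)$ is absolutely continuous. A level set of $\vartheta(r)-\vartheta(r')$ meets each line $r'=\text{const}$ at most once. This proves (N).

**Lemma 2.1.** *A coupling concentrated on a cyclically monotone set is induced by a map.*

*Proof.* Suppose $x$ and $x'$ are both paired with both $y$ and $y'$. Monotonicity gives $c(x,y)-c(x,y')=c(x',y)-c(x',y')$. So all such points lie in one level set. It is null by (N), or because it lies in a sphere if $y'=\eth$. There are only countably many pairs $y,y'$. ∎

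### 2.3. Transport with a boundary reservoir

We use Kantorovich duality in the following form [14, Theorem 5.10]. For finite measures of equal mass and a bounded lower semicontinuous cost $\tilde c$, there are a coupling and functions $a,b$ with $b(y)-a(x)\le\tilde c(x,y)$, with equality almost everywhere for the coupling. The two functions can be taken to be $\tilde c$-transforms of each other.

**Lemma 2.2.** *Let $\tilde c$ be a continuous nondecreasing function of $|x-y|$ that vanishes on the diagonal. Let $\Lambda$ be an open cube and $\mu$ a finite counting measure on it. Let $u$ be continuous on $\partial\Lambda$ with $u(y)-u(x)\le\tilde c(x,y)$. Then there are continuous functions $\Phi,\Psi$ on $\bar\Lambda$, equal to $u$ on $\partial\Lambda$, with*
$$\Phi(x)=\max_y\big(\Psi(y)-\tilde c(x,y)\big),\qquad\Psi(y)=\min_x\big(\Phi(x)+\tilde c(x,y)\big).\tag{2.3}$$
*There is also a finite measure $q$ on $\bar\Lambda^2$ whose marginals agree in $\Lambda$ with $\mathfrak L$ and $\mu$, and whose support consists of* tight *pairs: $\Psi(y)-\Phi(x)=\tilde c(x,y)$. If $\tilde c$ is a metric, then $\Phi=\Psi$.*

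*Proof.* Add a point $*$ with $\tilde c(*,*)=0$ and
$$\tilde c(x,*)=\min_{z\in\partial\Lambda}\big(\tilde c(x,z)-u(z)\big),\qquad\tilde c(*,y)=\min_{z\in\partial\Lambda}\big(u(z)+\tilde c(z,y)\big).$$
Apply duality to $1_\Lambda\mathfrak L+(\mu(\Lambda)+1)\delta_*$ and $\mu+(|\Lambda|+1)\delta_*$. The coupling charges $(*,*)$, so we may normalize $a(*)=b(*)=0$.

Put $b=u$ on $\partial\Lambda$. Let $\Phi(x)$ be the maximum of $b(y)-\tilde c(x,y)$ over $y\in\operatorname{supp}\mu\cup\partial\Lambda$, and define $\Psi$ by (2.3). Then $\Phi\le a$ on $\Lambda$, $\Psi\ge b$ on $\operatorname{supp}\mu$, and $\Phi=\Psi=u$ on $\partial\Lambda$. To obtain $q$, discard $(*,*)$ and replace every other occurrence of $*$ by a minimizing boundary point. If $\tilde c$ is a metric, $\Phi$ is $1$-Lipschitz for it and equals its own transform. ∎

### 2.4. Recentring

Consider such solutions in cubes $\Lambda_n$ whose sides tend to infinity. To *recentre* them is to move an independent uniform point of $\Lambda_n$ to the origin. We use vague convergence for measures and locally uniform convergence for functions.

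Every limit in law of recentred solutions is stationary. The inequality $\Psi(y)-\Phi(x)\le\tilde c(x,y)$ passes to the limit, as does equality on $\operatorname{supp}q$. The marginals of the limiting $q$ are at most $\mathfrak L$ and $\mu$. What has to be checked in each application is precompactness, and that no mass is lost.

## 3. Uniqueness

**Lemma 3.1.** *For admissible $P,P'$ and equivariant couplings $q,q'$, the following identity holds in $[0,\infty]$:*
$$\langle c_P,q\rangle+\langle c_{P'},q'\rangle=\langle c_{P'},q\rangle+\langle c_P,q'\rangle .$$

*Proof.* Write $c_{P'}-c_P=a(x)-b(y)$. Truncate $a$ and $b$ at $\pm n$, and put $h_n=a_n(x)-b_n(y)$. Then $h_n$ lies between $0$ and $c_{P'}-c_P$. So $c_P+h_n$ and $c_{P'}-h_n$ are nonnegative, and they converge to $c_{P'}$ and $c_P$. By (2.1),
$$\langle c_P+h_n,q\rangle+\langle c_{P'}-h_n,q'\rangle=\langle c_P,q\rangle+\langle c_{P'},q'\rangle .$$
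Fatou's lemma gives one inequality, and symmetry gives the other. ∎

**Proposition 3.2.** *If an equivariant coupling $q^*$ and admissible pairs $P_n$ satisfy $\langle c_{P_n},q^*\rangle\to0$, then all assertions of Theorem 1.1 hold.*

*Proof.* For all $P$ and $q$,
$$\langle c_P,q^*\rangle+\langle c_{P_n},q\rangle=\langle c_P,q\rangle+\langle c_{P_n},q^*\rangle .$$
Hence $q^*$ minimizes every $\langle c_P,\cdot\rangle$, and is optimal.

If $q$ is optimal with pair $P$, the same identity gives $\langle c_{P_n},q\rangle\to0$. Along a subsequence, $q+q^*$ is therefore a.s. concentrated on the set $\{c_{P_n}\to0\}$. This set is cyclically monotone, because the potentials cancel along cycles and $c_{P_n}\ge0$. By Lemma 2.1, $(q+q^*)/2$ is induced by a map, so $q=q^*$.

Finally, two copies of $q^*$ that are conditionally independent given $\mu$ are both optimal. They coincide, so $q^*$ is a function of $\mu$. ∎

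**Remark 3.3.** Let $T$ be the optimal allocation and $T'$ any equivariant allocation. Put $\Delta=c(0,T'0)-c(0,T0)$. Then $\mathbb E\Delta^-\le\mathbb E\Delta^+$: the expected saving from switching to $T'$ never exceeds the expected loss.

Indeed, for admissible $P$ put $Z=\psi(T'0)-\psi(T0)$. Truncation of $\psi$ and (2.1) give $\mathbb EZ^+=\mathbb EZ^-$. Since $\Delta\ge Z-c_P(0,T0)$, we get $\mathbb E\Delta^-\le\mathbb E\Delta^++2\langle c_P,q^*\rangle$. Now take the infimum over $P$.

## 4. Construction of optimal couplings

We verify the hypothesis of Proposition 3.2 for $\beta=1$. For $\beta<1$ this is done in Section 5.1.

Let $\langle c_P,q_0\rangle<\infty$. Replacing $\varphi$ by the smaller function $\sup_{y\in\Xi}(\psi(y)-c(\cdot,y))$, we may assume that $s:=c_P$ is lower semicontinuous in $x$. Put
$$\varepsilon(N)=\mathbb P(\varphi(0)<-N)+\mathbb E\,\mu(\{y\in U:\psi(y)>N\}),$$
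which tends to $0$ as $N\to\infty$. A *partial coupling* is an equivariant measure $\pi$ with marginals at most $\mathfrak L$ and $\mu$. If $\vartheta(r)>2N$, it satisfies
$$\langle1_{\{|x-y|>r\}},\pi\rangle\le\varepsilon(N)+\frac{\langle s,\pi\rangle}{\vartheta(r)-2N}.\tag{4.1}$$

**Lemma 4.1.** *For each $M\in\mathbb N$ there are a partial coupling $\pi_M$ with $\langle s,\pi_M\rangle<\infty$ and an admissible pair $P_M$ such that every equivariant coupling $q$ satisfies*
$$\langle c_{P_M},q\rangle\le\langle s,q\rangle-\langle s,\pi_M\rangle-M\big(1-\langle1,\pi_M\rangle\big)+1/M.\tag{4.2}$$

*Proof.* Tile $\mathbb R^d$ by cubes of side $L$, with an independent uniform shift. In each cube $Q$, add an extra atom to the lighter of $1_Q\mathfrak L$ and $1_Q\mu$ so that the masses agree. Apply duality with the cost $s\wedge M$, giving cost $M$ to all pairs that involve the extra atom. The potentials can be normalized so that $0\le a,b\le M$.

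Let $\pi_M$ be the part of these couplings on pairs in $Q\times Q$ with $s<M$. In each cube,
$$\int_Qb\,d\mu-\int_Qa\,dx\ \ge\ \int_{Q\times Q}s\,d\pi_M+M\big(|Q|-\pi_M(Q\times Q)\big)-M\big|\mu(Q)-|Q|\big|.$$

Now set $a(x)=M$ where $\varphi(x)<-N$. Set $b(y)=0$ where $\psi(y)>N$, and where $y$ is within distance $n$ of the boundary of its cube. For $x,y$ in different cubes, either $b(y)\le a(x)$ or $s(x,y)\ge\vartheta(n)-2N$. So $P_M=(\varphi+a,\psi+b)$ is admissible once $\vartheta(n)\ge M+2N$.

By (2.1), inequality (4.2) holds with $M(\varepsilon(N)+2dn/L+\delta(L))$ in place of $1/M$. Choose $N$, then $n$, then $L$ large. ∎

*Proof of Theorem 1.1 for $\beta=1$.* Taking $q=q_0$ in (4.2) shows that $\langle s,\pi_M\rangle$ is bounded and that $\langle1,\pi_M\rangle\to1$.

Write $\pi_M(dx,\{y\})=k_M(x,y)\,dx$, with $0\le k_M\le1$. By equivariance, $\pi_M$ is determined by $k_M(0,\cdot)$. We regard this as an element of $L^\infty$ of the $\sigma$-finite measure given by $\mathbb P$ and counting measure on $\Xi$.

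A weak\* limit along a subsequence defines an equivariant measure $q^*$. It satisfies $\langle F,q^*\rangle\le\liminf\langle F,\pi_M\rangle$ for every equivariant $F\ge0$. In particular $q^*$ is a partial coupling with $\langle s,q^*\rangle<\infty$. The mass of $\{|x-y|\le r\}$ converges for each $r$, so (4.1) gives $\langle1,q^*\rangle=1$. Hence $q^*$ is a coupling.

Taking $q=q^*$ in (4.2) gives $\langle c_{P_M},q^*\rangle\to0$ along the subsequence. Proposition 3.2 applies. ∎

## 5. Renormalizability

### 5.1. Intensity below one

Let $A\subset\Xi$ be finite and $\psi\in[0,\infty)^A$. Put
$$\varphi(x)=\max_{y\in A\cup\{\eth\}}\big(\psi(y)-c(x,y)\big).$$
By (N) the maximizer is unique for a.e. $x$. The *cell* of $y$ is the set on which $y$ is the maximizer.

The function $\psi\mapsto\sum_{y\in A}\mu(\{y\})\psi(y)-\int\varphi\,dx$ tends to $-\infty$ at infinity. Its partial derivatives are $\mu(\{y\})$ minus the volume of the cell of $y$, and they are positive where $\psi(y)=0$. So it has a maximizer $\psi_A$, whose cells have volumes $\mu(\{y\})$. Let $\varphi_A$ be the associated function. By duality, these cells form the optimal semicoupling for $1_A\mu$.

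**Lemma 5.1.** *If $A\subset A'$, then $\psi_A\le\psi_{A'}$ on $A$. In particular $\psi_A$ is unique.*

*Proof.* Suppose that $S=\{y\in A:\psi_A(y)>\psi_{A'}(y)\}$ is not empty. Let $E$ be the set of $x$ for which some maximizer for $\psi_{A'}$ lies in $S$. Let $O$ be the set of $x$ for which all maximizers for $\psi_A$ lie in $S$. Then $E$ is compact, $O$ is open, $E\subset O$, and both have volume $\mu(S)>0$. But $O\setminus E$ is open, and it is nonempty because $\mathbb R^d$ is connected. This is a contradiction. ∎

*Proof of Theorem 1.2(i).* Put $\psi=\sup_A\psi_A$, $\varphi=\sup_A\varphi_A$ and $G=\{\varphi=0\}$. These objects are equivariant.

Let $Q_n=[-n,n)^d$. The set $\{\varphi_{\Xi\cap Q_n}>0\}$ has volume $\mu(Q_n)$. By Lemma 5.1 it contains every $x\in Q_{n-m}$ with $\varphi_{\Xi\cap(x+Q_m)}(x)>0$. Letting $n\to\infty$ gives $\mathbb P(\varphi_{\Xi\cap Q_m}(0)>0\mid\mathcal I)\le\beta$. Letting $m\to\infty$ gives $\mathbb P(0\in G\mid\mathcal I)\ge1-\beta>0$.

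We have $\psi(y)\le\vartheta(\operatorname{dist}(y,G))<\infty$. So, for every $A$, the cell of $y$ lies in the closed ball of radius $\operatorname{dist}(y,G)$ around $y$. By (2.2) these balls form a locally finite family. Hence $\varphi$ is finite, and each $x$ has only finitely many candidates for its maximizer.

Along any exhaustion, the maximizer at $x$ is therefore eventually the maximizer $T(x)$ for $\psi$, except on the null set of ties. By dominated convergence, the cell of $y$ under $T$ has volume $\mu(\{y\})$. The pair $P=(\varphi,\psi)$ is admissible and $c_P(x,Tx)=0$. By Proposition 3.2 this also proves Theorem 1.1 for $\beta<1$. ∎

### 5.2. A discrepancy estimate for the Poisson process

For the rest of Section 5, $\mu$ is a unit Poisson process and $d\ge3$. Let $\mathcal D_k$ be the partition into the cubes $2^kR(z+U)$, $z\in\mathbb Z^d$. An *animal* is a finite set $\mathcal A\subset\mathcal D_0$ that contains the cube at the origin and whose closed cubes have connected union.

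The origin is *$(\varepsilon,R)$-good* if
$$\Big|\int h\,d(\mu-\mathfrak L)\Big|\le\varepsilon R^d\,\#\mathcal A$$
for every animal $\mathcal A$ and every compactly supported Lipschitz function $h$ with $|\nabla h|\le1/R$ and $\nabla h=0$ a.e. outside the cubes of $\mathcal A$.

**Lemma 5.2.** *For each $\varepsilon>0$, the probability that the origin is $(\varepsilon,R)$-good tends to one as $R\to\infty$.*

*Proof.* Divide lengths by $R$ and masses by $R^d$, and let $\sigma$ be the rescaled measure $\mu-\mathfrak L$. Write $g_Q$ for the mean of $g$ on $Q$.

- For $Q\in\mathcal D_0$, let $b_Q$ be the supremum of $|\int_Q(g-g_Q)\,d\sigma|$ over $1$-Lipschitz $g$.
- For $Q\in\mathcal D_k$, $k\ge1$, let $b_Q=2^k\max|\sigma(Q')|/|Q'|$, the maximum being over the children $Q'$ of $Q$.

Let $n_Q$ be the number of cubes of $\mathcal A$ in $Q$. Let $E_k$ denote averaging over the cubes of $\mathcal D_k$. Decompose $h$ into $h-E_0h$ and the differences $E_{k-1}h-E_kh$. The remainder $\int E_kh\,d\sigma$ tends to zero by the law of large numbers. Poincaré's inequality gives $\int_Q|h-h_Q|\le C2^kn_Q$ for $Q\in\mathcal D_k$. Hence
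$$\Big|\int h\,d\sigma\Big|\le C\sum_{k\ge0}\sum_{Q\in\mathcal D_k}b_Qn_Q.\tag{5.1}$$

Fix $m=4d^2+4$. For each $k$ the $b_Q$ are i.i.d., and $\|b_Q\|_{L^m}\le\eta2^{-k/2}$ with $\eta=\eta(R)\to0$. For $k=0$ this follows by subdividing $Q$ into small cubes and using the law of large numbers. For $k\ge1$, the central moments of Poisson variables give the bound $C2^k(2^kR)^{-d/2}$, and we use $d\ge3$.

Fix $k,j\ge0$. Call $Q\in\mathcal D_k$ *bad* if $b_Q>\sqrt\eta\,2^{j-k/4}$. This has probability at most $\pi=\eta^{m/2}2^{-m(j+k/4)}$. Put $s=2^{-2j-kd}$.

Suppose an animal meets $i>s\,\#\mathcal A$ bad cubes. Traversing a spanning tree of it, we find $z_1,\dots,z_i\in\mathbb Z^d$ in distinct bad cubes with $\sum_l|z_l-z_{l-1}|_\infty\le2i/s$, where $z_0=0$. The number of sequences satisfying this inequality is at most
$$e^{2i}\Big(\sum_{z\in\mathbb Z^d}e^{-s|z|_\infty}\Big)^i\le(Cs^{-d})^i .$$
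So such an animal exists with probability at most $\sum_{i\ge1}(Cs^{-d}\pi)^i$. Since $s^{-d}\pi\le\eta^{m/2}2^{-j-k}$, the sum of these probabilities over $j$ and $k$ tends to zero.

On the complementary event, for all $k$, $j$ and $\mathcal A$, at most $4^{-j}\#\mathcal A$ cubes of $\mathcal A$ lie in bad cubes. The inner sum in (5.1) is then at most $5\sqrt\eta\,2^{-k/4}\#\mathcal A$. ∎

### 5.3. Flat potentials

Let $R$ be so large that (1.1) holds for $r\ge R$. Put $\vartheta_R=(\vartheta-\vartheta(R))^+$. Then
$$\vartheta_R(Ks)>2\vartheta_R(s)\qquad(s\ge R).\tag{5.2}$$
Apply Lemma 2.2 in a cube $\Lambda$, with cost $\vartheta_R(|x-y|)$ and $u=0$. Extend $\Phi$ and $\Psi$ by zero. Then (2.3) holds on $\mathbb R^d$, and $\Psi\le\Phi$.

**Proposition 5.3.** *There is $\varepsilon=\varepsilon(d,K)>0$ such that, for every $\Lambda$, $\Phi(0)=\Psi(0)=0$ whenever the origin is $(\varepsilon,R)$-good.*

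*Proof.* Fix $t\neq0$ and put
$$S_-=\{\Phi\le t\},\qquad S_+=\overline{\{\Psi>t\}},\qquad I=\mathbb R^d\setminus(S_-\cup S_+).$$
By (2.3), $\operatorname{dist}(S_-,S_+)\ge R$. The complement of $\Lambda$ lies in $S_-$ if $t>0$ and in $S_+$ if $t<0$. So $I$ is an open subset of $\Lambda$. We will show that a component of $I$ near the origin would force too large a discrepancy.

Let $\chi$ be $2-20\operatorname{dist}(\cdot,S_+)/R$, truncated to $[0,1]$. It equals $1$ near $S_+$ and $0$ near $S_-$.

*Step 1: the components of $I$ are thick.* Let $z\in I$, and choose $y$ attaining the maximum for $\Phi(z)$ in (2.3). The closed ball of radius $\max(R,|z-y|)$ around $y$ lies in $\{\Phi>t\}$. So $z$ lies in a closed ball of radius $R$ whose interior misses $S_-$. In the same way, $z$ lies in a closed ball of radius $R$ whose interior misses $S_+$.

One of $S_\pm$ has distance at least $R/2$ from $z$. Take the ball that misses the other set, and shrink it towards $z$ by the factor $1/4$. We obtain an open ball of radius $R/4$ contained in $I$, with $z$ in its closure. The function $\chi$ vanishes on the concentric ball of radius $R/8$.

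Hence $I$ has finitely many components $J$. If $N(J)$ is the number of cubes of $\mathcal D_0$ meeting $J$, then
$$\int_J(1-\chi)\,dx\ge c_dR^dN(J),\qquad c_d>0.\tag{5.3}$$

*Step 2: a test function.* Near each point, the vector field $1_J\nabla\chi$ equals either $\nabla\chi$ or $0$. It is therefore the gradient of a Lipschitz function $\chi_J$ on $\mathbb R^d$. As $d\ge2$, we can take $\chi_J=0$ outside the closed convex hull of $J$. Then $\chi=\chi(\infty)+\sum_J\chi_J$. If $\bar J$ misses one of $S_\pm$, then $\chi$ is constant on $\partial J$, and $\chi_J$ vanishes outside $J$.

Starting from $F=\emptyset$, add a component $J$ to $F$ as long as there is a new one with
$$\operatorname{dist}(J,F\cup\{0\})\le(K+1)\operatorname{diam}J .$$
Suppose the final set $F$ is not empty, and put $N=\sum_{J\subset F}N(J)$. Since $\operatorname{diam}J\le\sqrt d\,RN(J)$, the set $F$ is covered by an animal of at most $C(d,K)N$ cubes. Put
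$$f=\chi(\infty)+\sum_{J\subset F}\chi_J .$$
The closed convex hull of an omitted component $J$ has distance more than $K\operatorname{diam}J$ from $F\cup\{0\}$. So $f=\chi$ on $\bar F$. Since $f$ is locally constant off $F$, we have $0\le f\le1$.

*Step 3: $f$ increases along tight pairs.* We claim that every tight pair satisfies
$$f(y)-f(x)\ge(1-\chi(x))1_F(x).\tag{5.4}$$
If the segment $[x,y]$ misses $F$, both sides vanish. So assume that it meets $F$, and put $D=|x-y|$. Tightness and (2.3) give three implications:

1. If $x\notin S_-$, then $y\in S_+$.
2. If $\operatorname{dist}(x,S_+)<D$, then $y\in S_+$.
3. If $\operatorname{dist}(y,S_-)<D$, then $x\in S_-$.

Inequality (5.4) holds if $x\in S_-$ and $f(x)=0$. It also holds if $y\in S_+$ and $f(y)=1$. Suppose that neither is the case.

Call an endpoint *screened* if it lies in $S_-\cup S_+$ and $f\ne\chi$ there. A screened endpoint lies in the closed convex hull of an omitted component $J$ whose closure meets both $S_-$ and $S_+$. Thus $R\le\operatorname{diam}J<D/K$, and the endpoint is within distance $s:=D/K$ of both sets.

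By implication 1, either $x\in S_-$ or $y\in S_+$, and that endpoint is screened. By implication 2 or 3, both inclusions hold, so both endpoints are screened. Now (2.3) gives $\Phi(x)\ge t-\vartheta_R(s)$ and $\Psi(y)\le t+\vartheta_R(s)$. So $\vartheta_R(Ks)\le2\vartheta_R(s)$, contradicting (5.2). This proves (5.4).

*Step 4: conclusion.* The function $h=f-\chi(\infty)$ vanishes outside $\Lambda$, and $|\nabla h|\le20/R$. Integrate (5.4) against $q$, and use (5.3) and goodness:
$$c_dR^dN\le\int h\,d(\mu-\mathfrak L)\le20\,C(d,K)\,\varepsilon R^dN .$$
For small $\varepsilon$ this is impossible, so $F=\emptyset$. It follows that $0\notin I$ and $\chi(0)=\chi(\infty)$. Thus $\Phi(0)\le t$ for all $t>0$, and $\Psi(0)\ge t$ for all $t<0$. Since $\Psi\le\Phi$, both vanish at the origin. ∎

*Proof of Theorem 1.2(ii).* Take $\varepsilon$ from Proposition 5.3, and then $R$ so large that the origin is good with positive probability. Let $G$ be the set of $z$ such that the origin is good for $\mu$ translated by $-z$. By ergodicity and (2.2), $\rho(z):=\operatorname{dist}(z,G)=o(|z|)$.

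For every $\Lambda$, both potentials vanish on $G$. Therefore $\Phi\ge-\vartheta_R(\rho)$ and $\Psi\le\vartheta_R(\rho)$. By (5.2), every tight pair satisfies
$$|x-y|\le K\max\big(R,\rho(x),\rho(y)\big).$$
So if one end of a tight pair lies in a bounded set, the other lies in a bounded set depending only on $\mu$. By (2.3), $\Phi$ and $\Psi$ are locally bounded and equicontinuous, with bounds depending only on $\mu$.

Recentring does not change the law of $\mu$. Hence the recentred solutions in growing cubes have a limit in law, and no mass is lost. This gives an equivariant coupling $q$ and an equivariant pair $P=(\Phi,\Psi)$. Since $\vartheta-\vartheta(R)\le\vartheta_R\le\vartheta$, the pair is admissible for $c$, and $c_P\le\vartheta(R)$ on $\operatorname{supp}q$. ∎

## 6. Concave costs

In this section $\beta=1$ and $\vartheta$ is as in Theorem 1.3. Then $c$ is a metric. We call $u$ *$c$-Lipschitz* if $|u(x)-u(y)|\le c(x,y)$.

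For a metric cost, every cyclically monotone set has a $c$-Lipschitz *potential* $u$, with $u(y)-u(x)=c(x,y)$ on the set. This is Rüschendorf's theorem; see the proof of [14, Theorem 5.10].

The potential of a locally optimal coupling is unique up to a constant. Indeed, $u=\sup_{y\in\Xi}(u(y)-c(\cdot,y))$, so $u$ is locally Lipschitz in the usual sense off $\Xi$. Its gradient is a.e. that of $-c(\cdot,y)$ on the cell of $y$. Thus the potential of an equivariant coupling has equivariant increments. Conversely, $u$ determines the coupling, by (N).

If $T,T'$ are locally optimal with potentials $u,u'$, then $w=u-u'$ satisfies
$$w(Tx)\ge w(x)\ge w(T'x)\qquad\text{for a.e. }x.\tag{6.1}$$

### 6.1. Existence

Put $\kappa(L)=2\vartheta(L)-\vartheta(2L)$. By concavity, $\vartheta(A)+\vartheta(B)-\vartheta(A+B)\ge\kappa(L)$ for $A,B\ge L$. Moreover $\kappa$ is unbounded. Otherwise, iterating $\vartheta(L)\le\frac12\vartheta(2L)+C$ and using $\vartheta(r)/r\to0$ would show that $\vartheta$ is bounded.

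**Lemma 6.1.** *Let $(\mu_n,q_n,v_n)$ be recentred solutions from Lemma 2.2 for the cost $c$, in cubes whose sides tend to infinity. Extend $v_n=\Phi=\Psi$ to a $c$-Lipschitz function on $\mathbb R^d$, normalized by $v_n(0)=0$. Suppose that $\mu_n$ converges in law to a process with $\beta=1$. Then a subsequence converges in law to $(\mu,q,v)$, where $q$ is an equivariant locally optimal coupling with potential $v$.*

*Proof.* Precompactness follows from the Lipschitz bound and the bounds on the marginals. It remains to exclude loss of mass.

Let $(x,y)$ and $(x',y')$ be tight for $v_n$, with lengths $A,B\ge L$, and put $D=|x-y'|$. Then
$$\vartheta(A)+\vartheta(B)\le\vartheta(D)+\vartheta(A+B+D)\le2\vartheta(D)+\vartheta(A+B),$$
so $2\vartheta(D)\ge\kappa(L)$.

Realize the convergence almost surely. If the first marginal of $q$ falls short of $\mathfrak L$, arbitrarily long tight pairs start in a fixed ball. If the second falls short of $\mu$, arbitrarily long tight pairs end in a fixed ball, again for all large $n$. By the bound on $D$, these cannot both happen. But $\beta=1$, so by mass transport the two deficits have the same intensity given $\mathcal I$. Hence both vanish. ∎

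Taking $\mu_n=\mu$ and zero boundary values proves Theorem 1.3(i).

### 6.2. Uniqueness on the line

**Proposition 6.2.** *Let $d=1$, and let $u,u'$ be potentials of two locally optimal couplings of $\mathfrak L$ and the same counting measure. Then $w=u-u'$ is monotone.*

*Proof.* Inclusions of sets are understood up to null sets.

*Step 1.* There is no nonempty bounded open set $A$ with $w>t$ on $A$, $w=t$ on $\partial A$, $A\subset T^{-1}(A)$ and $T'^{-1}(A)\subset A$.

Indeed, the two inclusions give $|A|\le\mu(A)\le|A|$, so both are equalities. Hence $\int_Aw(Tx)\,dx=\int_Aw(T'x)\,dx$. By (6.1), $w(x)=w(Tx)$ a.e. on $A$. So $w$ takes only finitely many values on $A$, all larger than $t$. This contradicts continuity at $\partial A$.

The same statement holds with $(w,T,T')$ replaced by $(-w,T',T)$.

*Step 2.* Let $(x,y)$ be tight for $u$, and let $J$ be the open interval between $x$ and $y$. We claim that $w(x)\le w\le w(y)$ on $J$.

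Say that $(a,b)$ *interlaces* $(x,y)$ if one of $a,b$ lies in $J$ and the other lies outside $\bar J$. In each of the four possible orders, strict monotonicity or strict concavity of $\vartheta$ gives
$$\Delta:=c(x,b)+c(a,y)-c(x,y)-c(a,b)<0 .$$
So no pair that is tight for $u$ interlaces $(x,y)$. If an interlacing pair $(a,b)$ is tight for $u'$, the Lipschitz bounds give
$$w(b)-w(y)\le\Delta<0,\qquad w(x)-w(a)\le\Delta<0.\tag{6.2}$$

Let $A=J\cap\{w>w(y)\}$, and recall that $w(x)\le w(y)$. Non-interlacing and (6.1) give $A\subset T^{-1}(A)$. The first inequality in (6.2) and (6.1) give $T'^{-1}(A)\subset A$. By Step 1, $A$ is empty.

For $B=J\cap\{w<w(x)\}$ we obtain in the same way $T^{-1}(B)\subset B$, and $B\subset T'^{-1}(B)$ from the second inequality in (6.2). So $B$ is empty too, and the claim follows. By symmetry, $w(b)\le w\le w(a)$ between the ends of every pair $(a,b)$ that is tight for $u'$.

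*Step 3.* Suppose that $w$ is not monotone. After exchanging $u$ and $u'$ if necessary, some set $\{w>t\}$ has a bounded component $A$. By Step 2, $w>t$ on the whole interval between $z\in A$ and $Tz$. Likewise $w>t$ between $a$ and $T'a$ whenever $T'a\in A$. So $A$ contradicts Step 1. ∎

*Proof of Theorem 1.3(ii).* Let $D(a,b)$ be the supremum of $w(b)-w(a)$ over all pairs of potentials of locally optimal couplings for the given realization. As a supremum over a section of an analytic set, it is universally measurable. It is also equivariant.

By Proposition 6.2, any finite family of potentials contains one with the largest increments on all intervals and one with the smallest. Hence, for $h>0$,
$$\sum_{i=0}^{n-1}D\big(ih,(i+1)h\big)\le D(0,nh)\le2\vartheta(nh).$$
Take expectations, divide by $n$ and let $n\to\infty$. This gives $D(0,h)=0$ a.s. So a.s. $D$ vanishes on all rational intervals, and the potential is unique up to a constant. ∎

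### 6.3. Uniqueness in all dimensions

Let $\vartheta(r)=r^p$ and $e_j=2^{jp}\delta(2^j)$, $j\in\mathbb Z$. Let $T$ be equivariant and locally optimal, with potential $u$, and put $X=|T0|$.

Take an independent stationary system of nested dyadic grids with sides $2^j$, $j\in\mathbb Z$. Let $E_j$ denote averaging over the cubes of side $2^j$, and put $D_j=E_j-E_{j+1}$.

Suppose that $h$ has equivariant increments and $|h(z)-h(z')|\le2|z-z'|^p$. Then $D_jh$ is equivariant, bounded by $C2^{jp}$ and constant on the cubes of side $2^j$. By (2.1),
$$\big|\mathbb E[D_jh(T0)-D_jh(0)]\big|\le Ce_j.\tag{6.3}$$

**Lemma 6.3.** *If $(e_j)$ is bounded, then $\mathbb P(X\ge2^k)\le Ck2^{-kp}$ for $k\ge1$.*

*Proof.* Put $L=2^k$, so that $\kappa(L)=(2-2^p)L^p$. Call a pair in the support of the coupling *long* if its length is at least $L$. Define
$$g(z)=\inf_{(x',y')\text{ long}}\big(u(z)-u(x')+pL^{p-1}|z-x'|\big),\qquad h=\min\big(g,\kappa(L)\big).$$

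For a long pair $(x',y')$ of length $B$ we have $u(z)-u(x')\ge B^p-(B+|z-x'|)^p$. So $g\ge0$, and $g$ vanishes at the first point of every long pair. If $(x,y)$ is also long, of length $A$, then
$$u(y)-u(x')\ge A^p+B^p-(A+B+|y-x'|)^p\ge\kappa(L)-pL^{p-1}|y-x'|.$$
Hence $h(y)-h(x)=\kappa(L)$ on long pairs. For a pair of length $A<L$ we have $g(y)-g(x)\ge A^p-pL^{p-1}A\ge0$.

The function $h$ is equivariant and bounded by $L^p$, and $|h(z)-h(z')|\le2|z-z'|^p$. Write $h=E_kh+\sum_{j<k}D_jh$. Applying (6.3) to the sum and (2.1) to the first term gives
$$\kappa(L)\,\mathbb P(X\ge L)\le\mathbb E[h(T0)-h(0)]\le C\sum_{j\le k}e_j\le Ck .$$
Here we used $e_j\le2\cdot2^{jp}$ for $j\le0$. ∎

**Lemma 6.4.** *If $e_j\to0$ as $j\to\infty$, then $L^p\,\mathbb E\min(X/L,1)\to0$ along $L=2^k$.*

*Proof.* Let $a_j$ be the average of $D_ju(T0)-D_ju(0)$ over the grids. The grid of side $2^j$ separates $0$ from $T0$ with probability at most $dX2^{-j}$. So, with $\xi=\log_2X$,
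$$|a_j|\le CX^p2^{-\min(p,1-p)|j-\xi|},\qquad\sum_{j\in\mathbb Z}a_j=u(T0)-u(0)=X^p .$$

Let $\zeta(t)=2^{-\gamma|t-k|}$, where $0<\gamma<\min(p,1-p)$. Then $|\zeta(j)-\zeta(\xi)|\le\zeta(\xi)(2^{\gamma|j-\xi|}-1)$. For $\gamma$ small, depending only on $p$ and $d$, it follows that
$$\sum_j\zeta(j)a_j\ge\tfrac12\zeta(\xi)X^p,\qquad\sum_j\zeta(j)|a_j|\le C\zeta(\xi)X^p .$$

By Lemma 6.3, $\mathbb EX^{p-\gamma}<\infty$, so we may take expectations term by term. Then (6.3) gives
$$\mathbb E[\zeta(\xi)X^p]\le C\sum_j\zeta(j)e_j,$$
which tends to zero as $k\to\infty$. Finally, $\zeta(\xi)X^p\ge L^p\min(X/L,1)$. ∎

*Proof of Theorem 1.3(iii).* Let $T,T'$ be equivariant and locally optimal, and put $X'=|T'0|$. With $w=u-u'$ and $L=2^k$, the function $h=w-E_kw$ is equivariant and bounded by $CL^p$. By (2.1),
$$\mathbb E[h(T0)-h(0)]=\mathbb E[h(T'0)-h(0)].$$
The increments of $h$ and $w$ agree for pairs within one cube. On $\{X\le L\}$ the increments of $w$ are at most $2L^p$, and likewise for $X'$. Therefore
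$$\mathbb E[w(T0)-w(0);X\le L]+\mathbb E[w(0)-w(T'0);X'\le L]\le CL^p\,\mathbb E\big[\min(X/L,1)+\min(X'/L,1)\big].$$

Both integrands on the left are nonnegative by (6.1), and the right side tends to zero by Lemma 6.4. So the pairs of $T'$ are tight for $u$, and $T=T'$ by (N). The factor property follows as in Proposition 3.2. ∎

## 7. Non-uniqueness

We prove Theorem 1.3(iv). We build an electrical network whose wires are chains of tight pairs. Such a chain holds the potential almost fixed, so a voltage applied at the boundary of a huge cube is still felt at unit scale.

### 7.1. A planar network

Put $r_k=2^k/(k+10)^2$. Let $V_k$ be the largest power of $2$ not exceeding $(r_k/r_0)^p$, and put $I_k=4^k/V_k$. Since $1<r_k/r_{k-1}<2$, we have $V_k/V_{k-1}\in\{1,2\}$.

A *block* of generation $k$ is a closed square of side $\ell_k$. Its two *terminals* are the midpoints of its left and right sides. A block of generation $0$ has side $1$ and is called a *device*.

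A block of generation $k\ge1$ contains four blocks of generation $k-1$ in a $2\times2$ array. Corridors of width $100r_k$ separate them from each other and from the boundary. Thus $\ell_k=2\ell_{k-1}+300r_k\le31\cdot2^k$. In the corridors we draw axis-parallel *lines of generation $k$*, which enter all terminals horizontally. There are two cases.

- **$V_k=2V_{k-1}$.** A tree along the middle of the left corridor joins the left terminal of the block to the left terminals of the two left sub-blocks. Its mirror image is drawn on the right. In each row, a segment joins the two facing terminals.
- **$V_k=V_{k-1}$.** The same left tree is continued along the middle of the top corridor. It then runs down the central vertical corridor, at two thirds of its width from the left, to the left terminals of the two right sub-blocks. Its rotation by $\pi$ about the centre of the block joins the right terminal of the block to the four right terminals.

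In the first case the sub-blocks form two parallel rows of two in series. In the second, all four are in parallel.

Fix a block of generation $n\ge1$. A *wire* is a connected component of the union of all its lines. Cut the lines at corners, branch points and terminals. Then cut each segment of generation $k$ into *steps* of length between $r_k$ and $2r_k$. The endpoints of steps are *nodes*. A block of generation $k$ has $O((k+10)^2)$ steps of that generation. The layout has two properties:

(W1) If two points lie on different wires, and the smallest block containing both has generation $k$, their distance is at least $10r_k$.

(W2) The open disc having a step as diameter contains no node.

For (W1), note that the trees of generation $k$ stay $33r_k$ away from each other and from the sub-blocks, except where they enter a terminal. Inside a sub-block, all points within $50r_{k-1}$ of a terminal lie off the other wires. For (W2), the only lines close to a step are collinear with it or meet its line perpendicularly at a node.

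There is a *voltage* $W$, constant on each wire, that increases by $V_k$ from the left to the right terminal of each block of generation $k$. Inside such a block its oscillation is $V_k$.

There is also a *current* from the left to the right outer terminal, in which every device carries one unit from left to right. A block of generation $k$ carries $I_k$, and each of its steps of generation $k$ carries at most $I_k$. So if $h$ vanishes at the two outer terminals, Kirchhoff's law gives
$$\Big|\sum_{\text{devices}}\big(h(\text{right})-h(\text{left})\big)\Big|\le\sum_{(a,y)}I_k\,|h(y)-h(a)|.\tag{7.1}$$
Here and below, $(a,y)$ runs over the pairs formed by an endpoint $a$ and the midpoint $y$ of a step, and $k$ is the generation of that step.

By (W1), $|W(z)-W(z')|\le10^p|z-z'|^p$ on the wires. Put $\tau=(1-2^{-p})10^{-p}$ and
$$u^\pm(z)=\min_{a\text{ node}}\big(\pm\tau W(a)+|z-a|^p\big).$$
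These functions are $c$-Lipschitz and equal $\pm\tau W$ at the nodes.

Every pair $(a,y)$ is tight for both $u^+$ and $u^-$. Indeed, by (W2) no node on the same wire gives a smaller value at $y$ than $a$ does. A node $a'$ on another wire has $|y-a'|\ge2|y-a|$ by (W1), so it gives at least
$$\pm\tau W(a)+2^{-p}|y-a'|^p\ge\pm\tau W(a)+|y-a|^p .$$

### 7.2. The point process

Multiply all lengths by a large constant $\lambda$, and $u^\pm$ by $\lambda^p$. Put $\alpha=\lambda^{2-p/2}$ and $m_k=\lceil\alpha I_k\rceil$.

Start from the lattice $\mathbb Z^2$. For each pair $(a,y)$, remove $m_k$ lattice points of the open outer square within distance $C\sqrt{m_k}$ of $a$. Place them at distinct points of $\mathbb Z^2+(\frac12,\frac12)$ within distance $C\sqrt{m_k}$ of $y$. For large $\lambda$ the neighbourhoods of distinct nodes and midpoints are disjoint, because uniformly in $k$
$$\frac{\sqrt{m_k}}{\lambda r_k}\le C\,\frac{\sqrt\alpha}{\lambda}\,\frac{(k+10)^2}{\sqrt{V_k}}\le C\lambda^{-p/4}.$$

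Let $\mu_n$ be the product of this configuration with $\mathbb Z^{d-2}$, and let $\Lambda_n=(0,\lambda\ell_n)^d$. Repeat the network in each lattice layer that meets $\Lambda_n$, and let $N$ be the total number of devices. Regard $u^\pm$ as functions of the first two coordinates.

Let $(q^\pm_n,v^\pm_n)$ be the solutions from Lemma 2.2 with boundary values $u^\pm$. For either sign, put $h=v^\pm_n-u^\pm$ in $\Lambda_n$ and $h=0$ outside. Integrating $h(y)-h(x)$ against $q_n^\pm$ gives $\int h\,d(\mu_n-\mathfrak L)\ge0$.

On the other hand, $h/2$ is $c$-Lipschitz. Comparing $\mathfrak L$ with the lattice, and the moved points with their nodes and midpoints, gives
$$\int h\,d(\mu_n-\mathfrak L)\le\sum_{(a,y)}m_k\big(h(y)-h(a)\big)+CN\Big(\lambda^2+\sum_k(k+10)^24^{-k}m_k^{1+p/2}\Big).$$
The last series is at most $C\alpha^{1+p/2}$, since $4^{-k}I_k^{1+p/2}=2^{kp}V_k^{-1-p/2}$ decays exponentially. The constants here do not depend on $n$ or $\lambda$.

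Each $h(y)-h(a)$ is nonpositive, because $(a,y)$ is tight for $u^\pm$. Together with (7.1), this yields
$$\frac1N\Big|\sum_{\text{devices}}\big(h(\text{right})-h(\text{left})\big)\Big|\le C\big(\lambda^2/\alpha+\alpha^{p/2}\big)=o(\lambda^p)\qquad(\lambda\to\infty).$$

Across each device, $u^+-u^-$ increases by $2\tau\lambda^p$. Fix $\lambda$ so large that, for all $n$, the average increase of $v_n^+-v_n^-$ across the devices is at least $\tau\lambda^p$. Each increase is at most $2\lambda^p$. So a fraction at least $\tau/4$ of the devices have an increase of at least $\tau\lambda^p/2$.

The density of devices in $\Lambda_n$ is bounded below. After recentring, $v_n^+-v_n^-$ therefore oscillates by at least $\tau\lambda^p/2$ on a fixed ball, with probability bounded below.

### 7.3. Conclusion

The configurations $\mu_n$ are uniformly discrete. So, after recentring, a subsequence converges in law to a simple stationary point process $\mu$.

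The points moved in generation $k$ have density at most $C(k+10)^2r_k^{-p}$, and each is moved by at most $Cr_k$. Constants may now depend on $\lambda$. Counting the moves that cross the boundary of a cube of side $r\ge2$ gives
$$\delta(r)\le\frac Cr+C\sum_k(k+10)^2r_k^{-p}\min(1,r_k/r)\le Cr^{-p}\log^2r .$$
In particular $\beta=1$.

By Lemma 6.1, a further subsequence of $(\mu_n,q_n^\pm,v_n^\pm)$ converges jointly in law. The limits $q^+$ and $q^-$ are equivariant locally optimal couplings of $\mathfrak L$ and the same process $\mu$. With positive probability, the difference of their potentials is not constant. Since a coupling determines its potential up to a constant, $q^+\ne q^-$ on that event. This proves Theorem 1.3(iv). ∎

Finally, let $p'<p''<p$. Apply Theorem 1.3(i) and Lemma 6.3 to this process with the exponent $p''$. They give an equivariant allocation with $\mathbb E|T0|^{p'}<\infty$, as claimed in the introduction.
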